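\documentclass[12pt]{amsart}
\calclayout
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\def\CC{\mathbb{C}}
\def\O{\Omega}
\def\HH{\mathcal{H}}
\def\Levi{\mathscr{L}}
\def\Null{\mathcal{N}}
\def\eps{\varepsilon}
\def\dbar{\overline{\partial}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Invariance under CR-homeomorphisms]{Invariance of the Steinness and Diederich--Forn{\ae}ss indices under CR-homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a boundary characterization of the Diederich--Forn{\ae}ss and Steinness indices of a bounded pseudoconvex domain whose boundary is only $C^1$. We then prove that both indices are preserved by CR-homeomorphisms of $C^1$ boundaries. An example shows that neither index is a biholomorphic invariant in this class.
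\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\O\subset\CC^n$ $(n\ge2)$ be a bounded domain with $C^1$ boundary. Following \cite{Yum3}, we take defining functions to be of class $C^1$. We abbreviate plurisubharmonic to psh. The {\it Diederich--Forn{\ae}ss index} $DF(\O)$ is the supremum of the $\eta\in(0,1)$ such that $-(-\rho)^\eta$ is strictly psh on $\O$ for some defining function $\rho$. The {\it Steinness index} $S(\O)$ is the infimum of the $\eta>1$ such that, for some $\rho$, the function $\rho^\eta$ is strictly psh outside $\overline\O$ near $\partial\O$. If no exponent qualifies, the index is $0$, respectively $\infty$. The first index goes back to \cite{DF1} and the second to \cite{Yum2}.

Building on work of Liu \cite{Liu}, Yum \cite{Yum3} expressed both indices of a pseudoconvex domain with $C^3$ boundary through the D'Angelo $1$-form. He deduced that they are invariant under CR-diffeomorphisms of $C^3$ boundaries. Adachi and Yum \cite{AY} extended the formulas to a class of smooth domains in complex manifolds, and Dall'Ara and Mongodi \cite{DM} reduced the formula for $DF$ to the Levi core. Harrington \cite{Har2,Har3} characterized $DF$ for $C^2$ boundaries. Invariance of $DF$ under $C^1$ CR-diffeomorphisms was shown in \cite{Yum1}, by pulling back a defining function with the holomorphic extension of the map. That argument needs a differentiable map, and it does not apply to $S$ because the extension lives on the wrong side of the boundary.

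\vspace{3mm}

In this paper we assume only the regularity that is needed to define the indices. A $C^1$ boundary has neither a Levi form nor a D'Angelo form. We use instead the function $d\rho:(p,v)\mapsto d\rho_p(v)$ on the set
$$\HH:=\{(p,v)\in\partial\O\times\CC^n: d\rho_p(v)>0\}\subset\CC^{2n},$$
which does not depend on $\rho$. In the spirit of Sibony \cite{Sib}, we call a continuous function {\it psh on $\HH$} if, on each compact subset of $\HH$, it is a uniform limit of continuous psh functions defined on neighborhoods of that subset in $\CC^{2n}$.

\begin{thm}\label{thmA}
Let $\O\subset\subset\CC^n$ be a pseudoconvex domain with $C^1$ boundary. Then
\begin{align*}
DF(\O)&=\sup\{0<\eta<1: -(d\rho)^\eta\text{ is psh on }\HH\text{ for some defining function }\rho\},\\
S(\O)&=\inf\{\eta>1: (d\rho)^\eta\text{ is psh on }\HH\text{ for some defining function }\rho\}.
\end{align*}
\end{thm}

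For a smooth boundary these conditions lead back to Yum's inequalities, and the indices are the same as those defined with smooth defining functions (Proposition \ref{smooth}). Our main result removes all differentiability from the CR-equivalence.

\begin{thm}\label{thmB}
Let $\O_1$ and $\O_2$ be bounded domains in $\CC^n$ with $C^1$ boundaries. If there is a CR-homeomorphism $\partial\O_1\to\partial\O_2$, then
$$DF(\O_1)=DF(\O_2)\qquad\text{and}\qquad S(\O_1)=S(\O_2).$$
\end{thm}

The proof shows that the indices are preserved by every biholomorphism that extends to a homeomorphism of the closures. It was asked in \cite{Yum1,AY} whether the indices are biholomorphic invariants, and in \cite{Sah} whether the existence of a Stein neighborhood basis is one. For $C^1$ boundaries the answers are negative, so the boundary map cannot be dropped from Theorem \ref{thmB}.

\begin{thm}\label{thmC}
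For every $a\in(0,1)$ there are biholomorphic bounded pseudoconvex domains $\O_1,\O_2\subset\CC^2$ with $C^1$ boundaries such that
$$DF(\O_1)=a\qquad\text{and}\qquad DF(\O_2)=1-a.$$
If $a>1/2$, then $S(\O_1)=a/(2a-1)$, whereas $S(\O_2)=\infty$ and $\overline\O_2$ has no Stein neighborhood basis.
\end{thm}

The questions in \cite{AY,Sah} were posed for smooth boundaries. Theorem \ref{thmC} does not decide that case.

Our main tool is S{\l}odkowski's observation \cite{Slo} that a maximum of psh functions over the complement of a pseudoconvex set is psh. Given a map $F:\O_1\to\O_2$, we match an outward vector $v$ at $p\in\partial\O_1$ with those outward vectors $w$ for which $F(p-v)+w\notin\O_2$. This carries psh functions from the exterior of $\O_1$ to the exterior of $\O_2$, although $F$ is only evaluated inside $\O_1$.

\section{\bf Preliminaries}

The following notation is used throughout.
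\begin{itemize}
\item $\O$: a bounded pseudoconvex domain with $C^1$ boundary $M$.
\item $\delta$: the distance to $M$. The signed distance, negative in $\O$, is $\tilde\delta$.
\item $\nu$: a continuous unit vector field near $M$ that is the outer normal on $M$.
\item $\ell_z(v):=\sum v_j\overline{\nu_j(z)}$, so that $d\rho_p=|\nabla\rho(p)|\Re\ell_p$ for $p\in M$.
\item $\sigma=\pm1$, with $\O^{+1}:=\CC^n\setminus\overline\O$ and $\O^{-1}:=\O$.
\item $\eta$ {\it has type $\sigma$} if $\eta>0$ and $\sigma(\eta-1)>0$. We put $\eta^*:=\eta/(\eta-1)$.
\end{itemize}
The function $\tilde\delta$ is Lipschitz, and almost everywhere its gradient is the normal at a nearest boundary point. Hence
\begin{equation}\label{lin}
\tilde\delta(x+w)=\tilde\delta(x)+\Re\ell_x(w)+o(|w|)\quad\text{uniformly as }\delta(x)+|w|\to0.
\end{equation}

\begin{lem}\label{prod}
Let $\gamma>0$ and $1+\sigma\gamma>0$. If $u$ is psh with $\sigma u>0$, and $B>0$ with $-B$ psh, then $\sigma|u|^{1+\sigma\gamma}B^{-\sigma\gamma}$ is psh. It is strictly psh if $u$ and $B$ are smooth and $-B$ is strictly psh.
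\end{lem}

\begin{proof}
On $\{\sigma x>0,\ y<0\}$, the function $\sigma|x|^{1+\sigma\gamma}|y|^{-\sigma\gamma}$ is convex and has positive partial derivatives.
\end{proof}

The next lemma is the form of S{\l}odkowski's principle \cite{Slo} that we need.

\begin{lem}\label{slod}
Let $X\subset\CC^N$ be open and $\Lambda$ a compact metric space. Let $T\subset X\times\CC\times\Lambda$ be a closed set whose projection to $X$ is proper and onto. For a continuous function $Q$ on $T$, put
$$u(x):=\max\{Q(x,\tau,\lambda):(x,\tau,\lambda)\in T\}.$$
Suppose that whenever $(x_0,\tau_0,\lambda_0)\in T$ realizes $u(x_0)$, there are a ball $D$ about $(x_0,\tau_0)$ and a holomorphic map $\Phi:D\to\CC^n$ such that
\begin{enumerate}
\item for $(x,\tau)\in D$, we have $(x,\tau,\lambda_0)\in T$ if and only if $\Phi(x,\tau)\notin\O$;
\item $Q(\cdot,\cdot,\lambda_0)$ extends to a continuous psh function on $D$.
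\end{enumerate}
Then $u$ is psh.
\end{lem}

\begin{proof}
The function $u$ is upper semicontinuous, and we may assume $N=1$. If $u$ is not subharmonic, there are a closed disc $\Delta$ and a harmonic polynomial $h$ such that $\max_\Delta(u-h)$ is not attained on $\partial\Delta$. Take $\lambda_0$ from a point of $T$ realizing this maximum, and let $E:=\{y=(x,\tau):x\in\Delta,\ (y,\lambda_0)\in T\}$.

Every maximum point of $Q(\cdot,\lambda_0)-h$ on the compact set $E$ lies over the interior of $\Delta$ and is the center of a ball as in the hypothesis. So for small $\eps>0$ the function $Q-h+\eps|y|^2$ attains its maximum on $E$ at a point $y_1$ of one such ball $D$, over the interior of $\Delta$. Subtract $\frac\eps2|y-y_1|^2$ and smooth $Q$ by convolution. This gives a smooth strictly psh function with a local maximum on $E$ at a point $y_0$ near $y_1$.

Its Levi polynomial $P$, normalized by $P(y_0)=0$, satisfies $\Re P\le-c|y-y_0|^2$ on $E\cap\overline{\mathbb B}$ for a small ball $\mathbb B$ about $y_0$. After adding a small quadratic term, we have $P\not\equiv0$. The curves $\{P=t\}\cap\overline{\mathbb B}$, $t>0$, lie in the pseudoconvex set $\Phi^{-1}(\O)$. Their boundaries lie in its compact subset $\{\Re P\ge0\}\cap\partial\mathbb B$. But the curves accumulate at $y_0\notin\Phi^{-1}(\O)$. This contradicts the maximum principle for a psh exhaustion function.
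\end{proof}

A {\it chart} is a pair $(W_j,\nu_j)$, where $W_j\subset M$ is relatively open and $\nu_j$ is now a constant unit vector with $|\nu-\nu_j|<1/10$ on $\overline W_j$. Let $V_j$ be the closed ball of radius $1/10$ about $\nu_j$. Then $|\ell_p(v)-1|\le1/5$ for $p\in\overline W_j$ and $v\in V_j$.

Given such $p$ and $v$, we write $\zeta:=\ell_p(\tau v)$. If $\Re\zeta>0$, then $|\arg\tau|<2\pi/3$. So for $a>0$ the function $b_a(\tau):=1+\Re\sqrt{\tau/a}$ is positive and harmonic there. Up to absolute constants,
\begin{equation}\label{P}
P_a:=b_a(\tau)\Big(\frac a{\Re\zeta}\Big)^{1/4}\asymp\Big(\Big|\frac\zeta a\Big|^{1/4}+\Big|\frac a\zeta\Big|^{1/4}\Big)\Big(\frac{|\zeta|}{\Re\zeta}\Big)^{1/4}.
\end{equation}
This weight will keep maxima away from the boundary of the range of $\zeta$.

\section{\bf Construction of defining functions}

We first turn a psh function of a point and a vector into a psh function on one side of $M$.

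\begin{prop}\label{env}
Let $(W_j,\nu_j)$ be a chart, let $V\subset V_j$ and $K\subset\{\Re\zeta>0\}$ be nonempty compact sets, and let $\eta>0$. Let $Q(z,\tau,v)$ be continuous and psh in $(z,\tau)$, with $\sigma Q>0$, on a neighborhood in $\CC^n\times\CC\times V$ of $\{(p,\tau,v):p\in W_j,\ \zeta\in K\}$. Suppose that for each $p\in W_j$,
$$q(p):=\max_{v\in V,\ \zeta\in K}\frac{Q(p,\tau,v)}{(\Re\zeta)^\eta}$$
is attained only at points with $\zeta\in\operatorname{int}K$. Then $q$ is continuous, and there is a psh function $u$ on $\O^\sigma$ near $W_j$ such that $u(x)/\delta(x)^\eta\to q(p)$ as $x\to p\in W_j$.
\end{prop}

\begin{proof}
Continuity of $q$ follows by writing $\tau=\zeta/\ell_p(v)$. Choose $A$ with $2/A\le\Re\zeta\le A/2$ on $K$. For $x\in\O^\sigma$ near $W_j$, let $u(x)$ be the maximum of $s^\eta Q(x-\sigma s\tau v,\tau,v)$ subject to
$$v\in V,\qquad \ell_x(\tau v)\in K,\qquad A^{-1}\le s/\delta(x)\le A,\qquad x-\sigma s\tau v\notin\O.$$
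Put $r=s/\delta(x)$. By \eqref{lin}, as $x\to p$ the last condition reads $\sigma(1-r\Re\zeta)+o(1)\ge0$.

Consider the limit problem of maximizing $r^\eta Q(p,\tau,v)$ subject to $\sigma(1-r\Re\zeta)\ge0$. Since $\sigma Q>0$, its solutions have $r=1/\Re\zeta$ and its value is $q(p)$. This value is approached by points where all the inequalities are strict. Therefore $u(x)/\delta(x)^\eta\to q(p)$, and every limit of maximizers solves the limit problem. In particular, for $x$ near $W_j$ all maximizers have $\ell_x(\tau v)\in\operatorname{int}K$ and $A^{-1}<r<A$. Lemma \ref{slod}, with $\lambda=(s,v)$ and $\Phi(x,\tau)=x-\sigma s\tau v$, shows that $u$ is psh.
\end{proof}

Next we patch and regularize. Patching by maxima on $C^1$ and Lipschitz domains goes back to \cite{KR,Har1}. Richberg-type smoothing with control at the boundary is used in \cite{Har2,NRS}.

\begin{prop}\label{glue}
For each finite open cover $\{W_j\}$ of $M$ there is $C>0$ with the following property. Let $\eta$ have type $\sigma$ and let $0<\eps<1/C$. Let $u_j$ be psh on $\O^\sigma$ near $W_j$. Assume that $u_j/\delta^\eta$ has a continuous limit $q_j$ on $W_j$, that $\sigma q_j>0$, and that $|\log(q_j/q_k)|\le\eps$ on $W_j\cap W_k$. Then
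$$S(\O)\le\eta(1+C\eps)\ \text{ if }\sigma=1,\qquad DF(\O)\ge\eta(1-C\eps)\ \text{ if }\sigma=-1.$$
\end{prop}

\begin{proof}
{\it Step 1: patching.} Choose $\chi_j\in C_c^\infty(\CC^n)$ with $0\le\chi_j\le1$, $M\cap\operatorname{supp}\chi_j\subset W_j$ and $\max_j\chi_j=1$ on $M$. Choose $C_0,C_1>0$ so that $B_j:=C_0-C_1|z|^2-\chi_j$ is at least $1$ near $M$ and $-B_j$ is strictly psh. Put $C:=21C_0$, $\gamma:=3C_0\eps$ and $b:=1+\sigma\gamma$. Define
$$\tilde u_j:=\sigma|u_j|^bB_j^{-\sigma\gamma},\qquad u(x):=\max\{\tilde u_j(x):\chi_j(x)>0\}.$$
The $\tilde u_j$ are psh by Lemma \ref{prod}. Suppose $p\in M\cap\operatorname{supp}\chi_j$ and $\chi_j(p)=0$, and choose $k$ with $\chi_k(p)=1$. Then $\gamma\log(B_j/B_k)\ge\gamma/C_0>b\eps$ at $p$, so $\tilde u_j<\tilde u_k$ near $p$. Thus near any $p\in M$, the function $u$ is the maximum of those $\tilde u_j$ with $\chi_j(p)>0$. It follows that $u$ is psh on $\O^\sigma$ near $M$, and that
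$$u=\sigma r^{\mu}(1+o(1)),\qquad \mu:=b\eta,\quad r:=h\delta,$$
for a positive continuous function $h$ near $M$.

{\it Step 2: smoothing.} For large $k$ let $X_k:=\{x\in\O^\sigma:|\log r^\mu+k|<5\}$. By \eqref{lin}, there are $t_k\to0$ such that for $x\in X_k$ and $|y-x|\le\delta(x)/2$,
$$u(y)=\sigma\big(r(x)+\sigma h(x)\Re\ell_x(y-x)\big)^\mu+O(t_k^2r(x)^\mu).$$
Let $w_k$ be the convolution of $u$ with a standard kernel of radius $t_ke^{-k/\mu}$. It is smooth and psh on $X_k$, where
$$w_k=\sigma r^\mu(1+O(\eps_k)),\qquad\nabla w_k=\mu r^{\mu-1}(h\nu+O(\eps_k))$$
for some $\eps_k\to0$. Enlarging the $\eps_k$, we may assume $\eps_k/2\le\eps_{k+1}\le\eps_k$.

Fix $\psi\in C_c^\infty((-2,2))$ with $0\le\psi\le1$ and $\psi=1$ on $[-1,1]$. Put
$$f_k(y):=\sigma|y|^b+\sqrt{\eps_k}\,|y|^b\psi(\log|y|+k),\qquad\sigma y>0.$$
Since $(\sigma|y|^b)''=b\gamma|y|^{b-2}$, the function $f_k$ is increasing and convex for large $k$. Hence $f_k(w_k)$ is psh on $X_k$.

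Each $x$ near $M$ satisfies $|\log r^\mu+l|\le1/2$ for some $l$. Then $f_l(w_l)=r^{b\mu}(\sigma+\sqrt{\eps_l}+O(\eps_l))$ at $x$. On the other hand, $f_k(w_k)=r^{b\mu}(\sigma+O(\eps_l))$ if $3\le|\log r^\mu+k|<5$. So the regularized maximum $U$ of the $f_k(w_k)$, with widths $\eps_ke^{-bk}$ (see \cite[I.5.18]{Dem}), is a smooth psh function on $\O^\sigma$ near $M$. Its gradient is a convex combination of the gradients of the $f_k(w_k)$. Therefore
$$U=\sigma r^{b\mu}(1+o(1)),\qquad\nabla U=b\mu\,r^{b\mu-1}(h\nu+o(1)).$$

{\it Step 3: the defining function.} Define $\rho$ on $\O^\sigma$ near $M$ by $\sigma\rho>0$ and
$$|\rho|^{b^3\eta}=|U|^b(C_0-C_1|z|^2)^{-\sigma\gamma}.$$
Then $\sigma|\rho|^{b^3\eta}$ is strictly psh by Lemma \ref{prod}. At $M$, the function $\rho$ tends to $0$ and $\nabla\rho$ tends to a positive continuous multiple of $\nu$. By Whitney's theorem, $\rho$ extends to a $C^1$ defining function. If $\sigma=-1$, we take the regularized maximum of $-|\rho|^{b^3\eta}$ and $c(|z|^2-R^2)$, with $R$ large and then $c>0$ small. This gives strict plurisubharmonicity on all of $\O$ and does not change $\rho$ near $M$. Finally, $|b^3-1|\le7\gamma=C\eps$.
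\end{proof}

\section{\bf Characterization of the indices on the boundary}

Let $K_0:=\{\Re\zeta\ge1/R_0,\ |\zeta|\le R_0\}$. By \eqref{P}, we can fix an absolute constant $R_0>1$ so that each value of $P_1$ with $\zeta\in\partial K_0$ is more than $3$ times each value with $\zeta=1$. In this section $v=\nu_j$, so that $\zeta=\ell_p(\tau\nu_j)$.

\begin{lem}\label{local}
Let $(W_j,\nu_j)$ be a chart, let $\eta$ have type $\sigma$ or be equal to $1$, and let $0<\gamma<1$. Let $H(z,\tau)$ be continuous and psh near $\{(p,\tau):p\in W_j,\ \zeta\in K_0\}$. Suppose that on this set
\begin{equation}\label{approx}
\sigma H>0,\qquad\Big|\log\frac{|H(p,\tau)|}{h(p)(\Re\zeta)^\eta}\Big|\le\eps,
\end{equation}
where $h>0$ and $\eps=\gamma/5$. Put $\eta':=\eta(1+\sigma\gamma)-\sigma\gamma/4$. Then there is a psh function $u$ on $\O^\sigma$ near $W_j$ such that $u/\delta^{\eta'}$ has a continuous limit $q$ on $W_j$. Moreover $\sigma q>0$ and $|\log(|q|/h^{1+\sigma\gamma})|\le C\gamma$, with $C$ absolute.
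\end{lem}

\begin{proof}
The function $Q:=\sigma|H|^{1+\sigma\gamma}b_1(\tau)^{-\sigma\gamma}$ is psh by Lemma \ref{prod}. Up to a factor between $e^{-2\gamma/5}$ and $e^{2\gamma/5}$, the quotient $Q/(\Re\zeta)^{\eta'}$ equals $\sigma h^{1+\sigma\gamma}P_1^{-\sigma\gamma}$. Since $3^\gamma>e^{4\gamma/5}$, its maximum over $K_0$ is not attained on $\partial K_0$. Apply Proposition \ref{env} with $V=\{\nu_j\}$. The bound on $q$ holds because $\min_{K_0}P_1$ lies between positive absolute constants.
\end{proof}

Taking $\gamma=5\eps$ in Lemma \ref{local} and applying Proposition \ref{glue}, we obtain the following criterion.

\begin{cor}\label{crit}
Fix a finite cover of $M$ by charts and an exponent $\eta_0$ of type $\sigma$. Suppose that for every $\eps>0$ there are $\eta$ with $|\eta-\eta_0|\le\eps$, and pairs $(H_j,h_j)$ satisfying \eqref{approx} as in Lemma \ref{local}, such that $|\log(h_j/h_k)|\le\eps$ on $W_j\cap W_k$. Then $S(\O)\le\eta_0$ if $\sigma=1$, and $DF(\O)\ge\eta_0$ if $\sigma=-1$.
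\end{cor}

\begin{proof}[\bf Proof of Theorem \ref{thmA}]
Let $\eta$ have type $\sigma$. Suppose that $\sigma|\rho|^\eta$ is psh on $\O^\sigma$ near $M$. For small $t>0$, the function $\sigma|\rho(z+\sigma tv)/t|^\eta$ is psh near a given compact subset of $\HH$. It converges there uniformly to $\sigma(d\rho)^\eta$ as $t\to0$.

Conversely, suppose that $\sigma(d\rho)^\eta$ is psh on $\HH$. Fix a finite cover by charts. Approximate this function by a continuous psh function $G$ on the compact set of all $(p,\tau\nu_j)$ with $p\in\overline W_j$ and $\zeta\in K_0$, for all $j$. Corollary \ref{crit} applies with $H_j(z,\tau)=G(z,\tau\nu_j)$ and $h_j=|\nabla\rho|^\eta$.
\end{proof}

The second half of this proof works with any positive continuous multiple of $\Re\ell_p$ in place of $d\rho_p$.

We now compare Theorem \ref{thmA} with the formulas of \cite{Yum3}. The next proposition is not needed for the other theorems. For smooth $\rho$, let $\Levi_\rho$ be its Levi form, $\Null_p$ the Levi null space at $p$, and $\omega_\rho$ the $(1,0)$-part of the D'Angelo form.

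\begin{prop}\label{smooth}
Let $M$ be $C^\infty$, and let $\eta$ of type $\sigma$ satisfy the condition in Theorem \ref{thmA}. Then, for exponents $\mu$ arbitrarily close to $\eta$, there is a smooth defining function $\rho$ with
\begin{equation}\label{dang}
\sigma\big(\dbar\omega_\rho+\mu^*\,\omega_\rho\wedge\overline\omega_\rho\big)(L,\overline L)<0\qquad\text{for all }p\in M,\ 0\ne L\in\Null_p.
\end{equation}
Consequently, both indices are unchanged if only smooth defining functions are allowed.
\end{prop}

\begin{proof}
By \cite[Theorem 1]{AY}, inequality \eqref{dang} implies that the index defined with smooth functions is at most $\mu$ if $\sigma=1$ and at least $\mu$ if $\sigma=-1$. So it suffices to prove \eqref{dang}.

Fix a smooth defining function $\rho$ and take $\nu=\nabla\rho/|\nabla\rho|$. Put $R_j(z,\tau):=d\rho_z(\tau\nu_j)$. In a direction $(L,w)\in\CC^n\times\CC$, write $\Levi$ for the Levi form and put $c:=\partial R_j(L,w)/R_j$. With $v=\tau\nu_j$ and $D_v$ the real directional derivative,
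$$R_jc=(D_v\partial\rho)(L)+\partial\rho(w\nu_j),\qquad \Levi R_j=(D_v\Levi_\rho)(L,L)+2\Re\Levi_\rho(w\nu_j,L).$$
Eliminating $w$ gives $\Levi R_j/R_j=2\Re(c\overline A)-|A|^2-B$, where $A$ and $B$ are continuous in $(z,\tau,L)$. For a function $\varphi(z)$, completing the square gives
\begin{equation}\label{square}
\min_w\frac{\Levi\big(\sigma(e^\varphi R_j)^\mu\big)}{\mu(e^\varphi R_j)^\mu}=\sigma\big(\varphi_{L\overline L}-\mu^*|\varphi_L+A|^2-B\big).
\end{equation}

Let $z\in M$ and $L\in\Null_z$. Then $\Levi_\rho(w\nu_j,L)=\partial\rho(w\nu_j)\overline{\omega_\rho(L)}$, so $A=\omega_\rho(L)$. Also $-R_j(|A|^2+B)=D_v(\Levi_\rho(\tilde L,\tilde L))$, where $\tilde L$ extends $L$ and $\tilde L\rho=0$. By pseudoconvexity this derivative vanishes for $v$ tangent to $M$. By \cite[Proposition 4.6 and the proof of Theorem 1.1]{Yum3}, it therefore equals $-R_j(|\omega_\rho(L)|^2+\dbar\omega_\rho(L,\overline L))$. Thus $B=\dbar\omega_\rho(L,\overline L)$.

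Take smooth $H_j$ as in the proof of Theorem \ref{thmA}, and form $Q_j$ as in Lemma \ref{local}. Put $\tilde Q_j:=\sigma|Q_j|^bB_j^{-\sigma\gamma}$, with $b,\gamma,B_j,\chi_j$ from Step 1 of Proposition \ref{glue}, and let $\mu:=b\eta'$. Define $\varphi$ near $M$ in $\CC^n$ by
$$\sigma e^{\mu\varphi(z)}=\max\{\tilde Q_j(z,\tau)/R_j(z,\tau)^\mu:\chi_j(z)>0,\ \ell_z(\tau\nu_j)\in K_0\}.$$
The strict inequalities in those two proofs persist near $M$. So the maximizers are interior, and $\sigma\varphi$ is locally the maximum of a compact family of smooth functions. Hence it is semiconvex.

At almost every $z$, the function $\varphi$ is twice differentiable, and $\sigma(e^\varphi R_j)^\mu$ touches $\tilde Q_j$ from above at a maximizer. Since $-B_j$ is strictly psh, \eqref{square} is then at least $2c_0|L|^2$ for a constant $c_0>0$. The gradient of $\varphi$ is bounded, and the singular part of the Hessian of $\sigma\varphi$ is nonnegative. So for $p\in M$ and a unit vector $L\in\Null_p$,
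$$\sigma\varphi_{L\overline L}\ge|\mu^*|\,|\varphi_L+\omega_\rho(L)|^2+\sigma\,\dbar\omega_\rho(L,\overline L)+c_0$$
as distributions on a ball about $p$ of uniform radius. By Jensen's inequality, a mollification $\tilde\varphi$ of $\varphi$ satisfies this inequality at every such $(p,L)$. Replacing $\rho$ by $\rho e^{\tilde\varphi}$ adds $\tilde\varphi_L$ to $\omega_\rho(L)$ and $-\tilde\varphi_{L\overline L}$ to $\dbar\omega_\rho(L,\overline L)$, see \cite[Section 2]{AY}. This gives \eqref{dang}.
\end{proof}

\section{\bf Invariance under CR-homeomorphisms}

\begin{defn}
A continuous function $f$ on a compact $C^1$ hypersurface $M\subset\CC^n$ is {\it CR} if $\int_Mf\,\dbar\phi=0$ for all smooth $(n,n-2)$-forms $\phi$. A homeomorphism between two such hypersurfaces is a {\it CR-homeomorphism} if its components and those of its inverse are CR.
\end{defn}

We write $M_i=\partial\O_i$, and $\delta_i$ for the distance to $M_i$.

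\begin{lem}\label{ext}
Let $f:M_1\to M_2$ be a CR-homeomorphism, and let $\O_2$ be pseudoconvex. Then $f$ extends to a homeomorphism $F:\overline\O_1\to\overline\O_2$ that is biholomorphic in the interior. In particular, $\O_1$ is pseudoconvex.
\end{lem}

\begin{proof}
Since $\O_2$ is pseudoconvex and $n\ge2$, the sets $M_2$ and $\CC^n\setminus\overline\O_2$ are connected. Hence so is $M_1$. A continuous CR function on a connected $C^1$ boundary extends continuously to the closure and holomorphically to the interior \cite[Theorem 1]{Lup}. Let $F$ be this extension of $f$.

Over $\CC^n\setminus\overline\O_2$ the map $F$ is proper, hence finite, open and closed. As $F$ is bounded, it follows that $F(\O_1)\subset\overline\O_2$. By \cite[\S4.D]{KR}, an analytic disc in $\overline\O_2$ lies entirely in $\O_2$ or entirely in $M_2$. So $F(\O_1)\subset\O_2$ or $F(\O_1)\subset M_2$. In the second case $f^{-1}\circ F$ would retract $\overline\O_1$ onto its boundary, which is impossible.

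Thus $F:\O_1\to\O_2$ is proper, and $\O_1$ is pseudoconvex. The same argument now extends $f^{-1}$. The two extensions are mutually inverse by the maximum principle.
\end{proof}

Fix such a map $F$ and put $g:=\delta_2\circ F$. Let $1/4<\theta<1$. Near a point $p_0\in M_2$, apply Lemma \ref{local} on a small chart with $\nu_j=\nu(p_0)$, $\sigma=-1$, $\eta=1$, $h=1$, $H=-\Re\tau$ and $\gamma=4(1-\theta)/3$. We obtain:
\begin{equation}\label{peak}
\begin{gathered}
\text{near each point of $M_2$ there is a psh function $\varphi$ on $\O_2$}\\
\text{such that $\varphi/\delta_2^\theta$ has a continuous negative limit on $M_2$.}
\end{gathered}
\end{equation}
For each $\theta$, finitely many such functions suffice. From now on $\nu$ and $\ell$ refer to $\O_1$.

\begin{lem}\label{power}
We have $\log g/\log\delta_1\to1$ uniformly as $\delta_1\to0$.
\end{lem}

\begin{proof}
Fix $\theta$ and an angle $\vartheta<\pi/2$. Since $F$ is uniformly continuous, there is $r_0>0$ with the following property. For each $p\in M_1$, the sector $\{p-\zeta\nu(p):0<|\zeta|\le r_0,\ |\arg\zeta|\le\vartheta\}$ lies in $\O_1$, and $F$ maps it into a set on which $-\varphi\asymp\delta_2^\theta$ for one of the functions in \eqref{peak}.

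The function $-\varphi\circ F$ is positive and superharmonic on the sector, and it has a uniform positive lower bound on the arc $|\zeta|=r_0$. By the minimum principle it is at least $c\Re\zeta^{\pi/(2\vartheta)}$. Hence $g^\theta\ge c'\delta_1^{\pi/(2\vartheta)}$. Let $\theta\to1$ and $\vartheta\to\pi/2$, and repeat the argument for $F^{-1}$.
\end{proof}

Lemma \ref{power} does not bound the ratio $g/\delta_1$. We therefore replace this ratio by a weighted minimum over many scales. Fix a finite cover of $M_1$ by charts and a number $0<\beta<1$. For small $a,c>0$ let
\begin{align*}
K&:=\{\zeta:a^2\le|\zeta|\le a^{1/2},\ \Re\zeta\ge c|\zeta|\},\\
K'&:=\{\zeta:a^{3/2}\le|\zeta|\le a^{2/3},\ \Re\zeta\ge2c|\zeta|\}\subset\operatorname{int}K.
\end{align*}
For $p\in\overline W_j$, $v\in V_j$ and $\zeta=\ell_p(\tau v)\in K$, put
$$\Psi(p,\tau,v):=\frac{g(p-\tau v)}{\Re\zeta}\,P_a^\beta,\qquad m_j(p):=\min_{v\in V_j,\ \zeta\in K}\Psi(p,\tau,v).$$
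Below, $c$ is fixed and $o(1)$ refers to $a\to0$, uniformly in the other variables. By \eqref{lin} we have $\delta_1(p-\tau v)=(1+o(1))\Re\zeta$.

\begin{prop}\label{dist}
There is $c=c(\beta)>0$ such that for all sufficiently small $a$:
\begin{enumerate}
\item $\Psi(p,\tau,v)>2m_j(p)$ whenever $\zeta\in K\setminus K'$;
\item $|\log(m_j/m_k)|\le C\beta$ on $\overline W_j\cap\overline W_k$, with $C$ absolute.
\end{enumerate}
\end{prop}

\begin{proof}
Use \eqref{peak} near $F(p)$, with $1/\theta=1+\beta/8$. On the part of $\O_1$ within distance $O(\sqrt a)$ of $p$, the quotient $-\varphi\circ F/g^\theta$ is a positive constant times $1+o(1)$.

(1) By Lemma \ref{power}, $g(p-\tau v)/\Re\zeta=a^{o(1)}$ on $K$. Taking $\zeta=a$ gives $m_j(p)\le a^{o(1)}$. If $|\zeta|\notin[a^{3/2},a^{2/3}]$, then \eqref{P} gives $\Psi\ge a^{-\beta/12+o(1)}$, which suffices.

It remains to treat $\zeta=re^{i\alpha}$ with $a^{3/2}\le r\le a^{2/3}$ and $c\le\cos\alpha\le2c$. By symmetry we may assume $\alpha>0$. Put $\vartheta:=\arccos(c/2)$, so that $\vartheta-\alpha\ge c/2$. With $p$ and $v$ fixed, regard $g$ and $\Psi$ as functions of $\zeta$. The function $U(\zeta):=-\varphi(F(p-\zeta v/\ell_p(v)))$ is positive and superharmonic. On the rectangle $|x|\le\pi/2$, $0\le y\le\vartheta$, compare $U(re^{x+iy})$ with the harmonic function $\cos x\,\sinh(\vartheta-y)/\sinh\vartheta$. This gives
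$$U(re^{i\alpha})\ge\tfrac c5\,U(r')\quad\text{for some real }r'\text{ with }|\log(r'/r)|\le\pi/2.$$
Hence $g(\zeta)\ge(c/10)^{1/\theta}g(r')$, and $r'\in K$. By \eqref{P},
$$\Psi(\zeta)/\Psi(r')\ge c_1\,c^{1/\theta-1-\beta/4}=c_1c^{-\beta/8}$$
with $c_1>0$ absolute. Choose $c$ so that the right side exceeds $2$.

(2) Consider a sequence $a\to0$ and points $p\to p_\infty$ in $\overline W_j\cap\overline W_k$. Let $(\tau,v)$ realize $m_k(p)$. By (1), we have $\zeta\in K'$. With $\varphi$ chosen near $F(p_\infty)$, the functions
$$\varphi_a(y):=\frac{\varphi(F(p-|\zeta|y))}{|\varphi(F(p-\tau v))|}$$
are negative and psh, and are eventually defined on each compact subset of the half-space $\{\Re\ell_{p_\infty}>0\}$. They equal $-1$ at the points $\tau v/|\zeta|$. Along a subsequence, these points converge to a point $y_\infty$ of the half-space.

By the compactness theorem and Hartogs' lemma \cite[Theorems 3.2.12 and 3.2.13]{Hor}, a further subsequence converges in $L^1_{loc}$ to a psh function $\varphi_\infty\le0$ with $\varphi_\infty(y_\infty)\ge-1$. By Liouville's theorem, $\varphi_\infty$ is constant on the complex hyperplanes $\{\ell_{p_\infty}=\mathrm{const}\}$. Thus $\varphi_\infty(\kappa\nu_j)\ge-1$, where $\kappa:=\ell_{p_\infty}(y_\infty)/\ell_{p_\infty}(\nu_j)$.

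The mean values of $\varphi_a$ over balls about $\kappa\nu_j$ converge to those of $\varphi_\infty$. So there are vectors $v'\to\nu_j$ with $\liminf\varphi_a(\kappa v')\ge-1$. Put $\tau':=\kappa|\zeta|$. Eventually $v'\in V_j$ and $\ell_p(\tau'v')=(1+o(1))\zeta\in K$. Moreover,
$$g(p-\tau'v')\le(1+o(1))\,g(p-\tau v).$$
By \eqref{P}, the two values of $P_a$ agree up to an absolute factor $C_2$. Hence $m_j(p)\le(1+o(1))C_2^\beta m_k(p)$ along a subsequence. The sequence was arbitrary, so (2) holds with $C=1+\log C_2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmB}]
A domain with $DF>0$ is pseudoconvex. So is a domain with $S<\infty$, being the interior of the intersection of the pseudoconvex sets $\{\rho<t\}$. Thus there is nothing to prove if neither domain is pseudoconvex. Otherwise Lemma \ref{ext} gives $F$, and both domains are pseudoconvex. By symmetry it suffices to prove one inequality for each index. In both parts we fix a small $\gamma>0$, then choose $c$, and then take $a$ small.

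\smallskip
{\it The Diederich--Forn{\ae}ss index.} Suppose that $-(-\rho_2)^\eta$ is psh on $\O_2$. Put $\eta':=\eta(1-\gamma)+\gamma/4$ and $\beta:=\gamma/(\eta(1-\gamma))$. By Lemma \ref{prod},
$$Q(z,\tau,v):=-|\rho_2(F(z-\tau v))|^{\eta(1-\gamma)}\,b_a(\tau)^\gamma$$
is psh in $(z,\tau)$. For $p\in W_j$, $v\in V_j$ and $\zeta\in K$ we have
$$\frac{Q(p,\tau,v)}{(\Re\zeta)^{\eta'}}=-(1+o(1))\,a^{-\gamma/4}\big(|\nabla\rho_2(F(p))|\,\Psi(p,\tau,v)\big)^{\eta(1-\gamma)}.$$
By Proposition \ref{dist}(1), the maximum is attained only for $\zeta\in K'$. Proposition \ref{env} gives psh functions $u_j$ with $u_j/\delta_1^{\eta'}\to q_j$. By Proposition \ref{dist}(2), $|\log(q_j/q_k)|\le C\gamma+o(1)$. Apply Proposition \ref{glue} and let $\gamma\to0$. We get $DF(\O_1)\ge\eta$, and so $DF(\O_1)\ge DF(\O_2)$.

\smallskip
{\it The Steinness index.} Suppose that $\rho_1^\eta$ is psh outside $\overline\O_1$ near $M_1$. Take the charts $(W_j,\nu_j)$ so small that the sets $W_j':=F(W_j)$, with suitable vectors $\nu_j'$, are charts of $M_2$. Write $\ell'$ for the form $\ell$ of $\O_2$. Put $\eta':=\eta(1+\gamma)-\gamma/4$ and $\beta:=\gamma/\eta'$. By Lemma \ref{prod},
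$$Q(z,\tau,v):=\rho_1(z+\tau v)^{\eta(1+\gamma)}\,b_a(\tau)^{-\gamma}$$
is psh in $(z,\tau)$. Consider the compact set
$$Z_j:=\{(p,\xi)\in\overline W_j\times\CC:\ell'_{F(p)}(\xi\nu_j')\in K_0\}.$$
For $(z,\xi)$ near $Z_j$, let $\tilde H_j(z,\xi)$ be the maximum of $s^{-\eta'}Q(z,\tau,v)$ subject to
$$v\in V_j,\qquad\ell_z(\tau v)\in K,\qquad a^3\le s\le a^{1/3},\qquad F(z-\tau v)+s\xi\nu_j'\notin\O_2.$$

First let $(z,\xi)=(p,\xi)\in Z_j$, and put $\hat\xi:=\Re\ell'_{F(p)}(\xi\nu_j')\in[1/R_0,R_0]$. By \eqref{lin} for $\O_2$ and the continuity of $F$ on $\overline\O_1$,
$$\tilde\delta_2\big(F(p-\tau v)+s\xi\nu_j'\big)=-g(p-\tau v)+s(\hat\xi+o(1)).$$
By Lemma \ref{power}, $a^{2+o(1)}\le g(p-\tau v)\le a^{1/2+o(1)}$. So for given $(\tau,v)$ the least admissible $s$ is $(1+o(1))\,g(p-\tau v)/\hat\xi$, and it lies in the open interval $(a^3,a^{1/3})$. Since $\rho_1(p+\tau v)=(1+o(1))|\nabla\rho_1(p)|\Re\zeta$, the value at this $s$ is
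$$s^{-\eta'}Q=(1+o(1))\,a^{\gamma/4}\,|\nabla\rho_1(p)|^{\eta(1+\gamma)}\,\Psi(p,\tau,v)^{-\eta'}\,\hat\xi^{\,\eta'}.$$
By Proposition \ref{dist}(1), every maximizer has $\zeta\in K'$. Furthermore,
\begin{equation}\label{H}
\tilde H_j=(1+o(1))\,h_j(F(p))\,\hat\xi^{\,\eta'},\qquad h_j\circ F:=a^{\gamma/4}|\nabla\rho_1|^{\eta(1+\gamma)}m_j^{-\eta'}.
\end{equation}

Now parametrize $\tau$ by $\ell_z(\tau v)\in K$ and use uniform continuity. The same estimates hold at all points sufficiently close to $(p,\xi)\in Z_j$, where the allowed distance depends only on $a$. At such points all maximizers have $\ell_z(\tau v)\in\operatorname{int}K$ and $a^3<s<a^{1/3}$. Apply Lemma \ref{slod} to $\O_2$, with $x=(z,\xi)$, $\lambda=(s,v)$ and $\Phi=F(z-\tau v)+s\xi\nu_j'$. It shows that $\tilde H_j$ is psh near $Z_j$. After a convolution we may assume that $\tilde H_j$ is continuous, and \eqref{H} still holds near $Z_j$.

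As $t\downarrow0$, the maps $y\mapsto F^{-1}(y-t\nu_j')$ are holomorphic near $\overline{W_j'}$ and converge there uniformly to $F^{-1}$. So for small $t$ the function
$$H_j(y,\xi):=\tilde H_j\big(F^{-1}(y-t\nu_j'),\xi\big)$$
is continuous and psh. It satisfies \eqref{approx} for $\O_2$, with exponent $\eta'$, the function $h_j$, and an error $o(1)$. By Proposition \ref{dist}(2), $|\log(h_j/h_k)|\le C\gamma$. Since $\gamma$ is arbitrarily small, Corollary \ref{crit} gives $S(\O_2)\le\eta$. Hence $S(\O_2)\le S(\O_1)$.
\end{proof}

\section{\bf Failure of biholomorphic invariance}

The worm domains of \cite{DF2} are modeled on a half-plane bundle over an annulus, as in \cite{Bar}. This model is a quotient of a product of two strips, so it fibers over an annulus in two ways. We round it off so that both of the resulting embeddings in $\CC^2$ have $C^1$ boundary.

Put $a_1:=a$ and $a_2:=1-a$. Let $X$ be the quotient of $\{(\zeta_1,\zeta_2)\in\CC^2:|\Im\zeta_j|<\pi\}$ by the translation by $2\pi(a_2,-a_1)$. On $X$ define $\theta_j:=\Im\zeta_j$, $Z:=a_1\zeta_1+a_2\zeta_2$ and $t:=\Re Z$. The maps
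$$\Phi_1:=(e^{Z/a_1},e^{i\zeta_2/a_1}),\qquad\Phi_2:=(e^{Z/a_2},e^{i\zeta_1/a_2})$$
are injective holomorphic maps $X\to\CC^2$.

We choose first a small $\gamma\in(0,1/4]$ and then a very negative $t_0$. Put $y:=\Re e^{\gamma Z/2}$, so that $y\asymp e^{\gamma t/2}$. On $X_0:=\{t<t_0,\ |\theta_j|<(1+y)\pi/2\text{ for }j=1,2\}$ define
\begin{gather*}
G_j:=(1+y)\cos\frac{\theta_j}{1+y},\qquad E_1:=\big(e^{t/a_1-\theta_2^2}G_1\big)^\gamma,\qquad E_2:=\big(e^{t/a_2-\theta_1^2}G_2\big)^\gamma,\\
A_1:=\tfrac{\pi^2}4-\theta_1^2+E_2,\qquad A_2:=\tfrac{\pi^2}4-\theta_2^2+E_1.
\end{gather*}

We claim that $-E_1$ and $-E_2$ are psh. Write $E_1=e^{-\gamma L}$ and $\alpha:=\theta_1/(1+y)$. Since $t,\theta_j,y$ are pluriharmonic, the Levi form of $L$ is
$$|\partial\log G_1|^2+\frac{|\partial\theta_1-\alpha\,\partial y|^2}{(1+y)^2}+2|\partial\theta_2|^2\ \ge\ |\partial\log G_1|^2+\tfrac12\big(|\partial\theta_1|^2+|\partial\theta_2|^2\big).$$
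Here we used $|\partial t|\le|\partial\theta_1|+|\partial\theta_2|$ and $|\partial y|\lesssim y(|\partial\theta_1|+|\partial\theta_2|)$, and we took $t_0$ very negative. Thus $|\partial L|^2$ is at most a constant, depending only on $a$, times the Levi form of $L$. The claim follows for small $\gamma$, and the same argument applies to $E_2$.

Let $N:=2/\min(a_1,a_2)$. On $X_1:=X_0\cap\{A_1>0,\ A_2>0\}$, the function
$$\phi:=Nt-\log A_1-\log A_2$$
is smooth and strictly psh. Since $E_j=O(y^2)$, we have
\begin{equation}\label{Gy}
|\theta_j|\le\pi/2+O(y^2)\quad\text{and}\quad G_j\gtrsim y\quad\text{on }X_1.
\end{equation}
Let $\phi_0$ be a very negative regular value of $\phi$, and put $D:=\{\phi<\phi_0\}$. The $A_j$ are bounded above, so $t\le t_0-1$ on $D$. By \eqref{Gy}, each set $\{\phi\le\phi_0,\ t\ge-T\}$ is compact in $X_1$. Hence $D$ is pseudoconvex, and its boundary in $X$ is smooth and strictly pseudoconvex.

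The construction is symmetric in the two indices, so we only study $\Phi_1=(z,w)$. Put $\lambda:=a_2/a_1$ and $r:=|z|=e^{t/a_1}$. Then
$$\theta_2=-a_1\log|w|,\qquad x+ix':=ze^{-i\lambda\theta_2}=re^{i\theta_1},$$
and $(x,x',w)$ are smooth coordinates on $\{w\ne0\}$. The set $\Phi_1(D)$ is bounded. Its boundary points with $z=0$ lie in the annulus $\mathcal A:=\{z=0,\ |\theta_2|\le\pi/2\}$.

\begin{lem}\label{C1}
The open set $\Phi_1(D)$ has $C^1$ boundary. The boundary contains $\mathcal A$, and along $\mathcal A$ the inner conormal is $dx$.
\end{lem}

\begin{proof}
We measure covectors in the Euclidean metric of $(z,w)$ and let $r\to0$ in $X_1$. Then $dt$ and $d\theta_1$ are $O(1/r)$, while $d\theta_2=O(1)$ and $dy=O(y/r)$. So
$$d(rG_1)=\cos\theta_1\,dr-r\sin\theta_1\,d\theta_1+o(1)=dx+o(1).$$
Since $E_1=(rG_1e^{-\theta_2^2})^\gamma$, it follows that
$$dA_2=k\,(dx+o(1)),\qquad k:=\gamma E_1/(rG_1)\to\infty.$$
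By \eqref{Gy} we have $dE_2=O(y/r)$, and so $dA_1=-2\theta_1d\theta_1+o(1/r)$.

Take a sequence of boundary points with $r\to0$. There $A_1A_2=e^{Nt-\phi_0}=O(r^2)$, and
$$-d\phi=\frac{dA_2}{A_2}+\Big(\frac{dA_1}{A_1}-N\,dt\Big).$$
If $A_1\to0$, then $|\theta_1|\to\pi/2$, and the bracket equals $\frac\pi{rA_1}(dx+o(1))$. If $A_1$ is bounded below, then the bracket is $O(1/r)$, while $k/A_2\gtrsim r^{-2}$. In both cases $-d\phi$ is a positive multiple of $dx+o(1)$.

Now consider short segments in the $x$-direction near $\mathcal A$. On a segment that meets $\mathcal A$, the points with $x>0$ belong to $\Phi_1(D)$, because there $\theta_1=0$ and $A_1A_2\gtrsim r^\gamma$. The points with $x<0$ lie outside the closure, by \eqref{Gy}. Each nearby segment that misses $\mathcal A$ therefore starts outside and ends inside. It crosses the boundary transversally and always inwards, hence exactly once.

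So near $\mathcal A$ the set $\Phi_1(D)$ has the form $\{x>\psi(x',w)\}$. The function $\psi$ is continuous, because its graph is closed. It vanishes on $\{x'=0,\ |\theta_2|\le\pi/2\}$ and is smooth elsewhere, and its gradient tends to zero at this set. Hence $\psi$ is $C^1$, with $d\psi=0$ on that set.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmC}]
Let $D_0$ be the component of $D$ that contains the points with $\theta_1=\theta_2=0$ and $t$ very negative. Put $\O_j:=\Phi_j(D_0)$. These are biholomorphic bounded pseudoconvex domains with $C^1$ boundaries, and $\mathcal A\subset M_1$. Let $\eta$ have type $\sigma$. We show that the condition of Theorem \ref{thmA} holds for $\O_1$ if $|\eta^*|\lambda<1$, and only if $|\eta^*|\lambda\le1$.

Over $\mathcal A$, use the local holomorphic coordinates $\zeta=\zeta_2$ and $\tau=-v_1e^{-\lambda\zeta}$, where $v_1=dz(v)$. An outer conormal along $\mathcal A$ has the form
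$$h(w)\Re(-e^{-i\lambda\theta_2}v_1)=he^{\lambda\Re\zeta}\Re\tau,\qquad h>0.$$
Its $\eta$-th power, multiplied by $\sigma$, is
$$G=\sigma(\Re\tau)^\eta B^{1-\eta},\qquad B:=\big(he^{\lambda\Re\zeta}\big)^{-\eta^*}.$$

Suppose that the condition holds. Then $G$ is psh on $\{|\Im\zeta|<\pi/2,\ \Re\tau>0\}$, and it does not depend on $\Im\tau$. By Kiselman's minimum principle \cite{Kis}, the function $\inf_\tau(G-\sigma\Re\tau)$ is subharmonic in $\zeta$. It is a negative constant times $B$. So $B$ is positive and superharmonic on the strip. The minimum principle on the two half-strips gives $B\gtrsim e^{-|\Re\zeta|}\cos\Im\zeta$. Since $B\asymp e^{-\eta^*\lambda\Re\zeta}$, we get $|\eta^*|\lambda\le1$.

Conversely, let $|\eta^*|\lambda<1$, and take $h:=\cos(\eta^*\lambda\theta_2)^{-1/\eta^*}$. Then $B=\Re e^{-\eta^*\lambda\zeta}$ is positive and harmonic near $\mathcal A$, so $G$ is psh by Lemma \ref{prod}. Extend this conormal to a continuous outer conormal $\Theta$ on $M_1$. Approximate $\Theta$ uniformly by a smooth real $1$-form $\Theta'$ that equals $h(w)\Re(-e^{-i\lambda\theta_2}dz)$ near $\mathcal A$. On a given compact subset of $\HH$, the function
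$$G':=\sigma\,\Theta'_p(v)^\eta+\eps(|p|^2+|v|^2)$$
is close to $\sigma\Theta^\eta$. It is strictly psh in $v$, and strictly psh in $(p,v)$ for $p$ in a neighborhood $\mathcal U$ of $\mathcal A$.

Let $\tilde\rho:=\chi\cdot(\phi\circ\Phi_1^{-1}-\phi_0)$ near $M_1$, where $\chi\ge0$ is smooth, vanishes near $\mathcal A$, and is positive outside $\mathcal U$. At $p\in M_1$, the Levi form of $\tilde\rho$ is nonnegative on the kernel of $\partial\tilde\rho$. It vanishes there only if $\chi(p)=0$ or the vector is zero, and in those cases the Levi form of $G'$ is positive. By compactness, $G'+C\tilde\rho+C'\tilde\rho^2$ is strictly psh near the compact set when $C$ and then $C'$ are large. It equals $G'$ on $\HH$. Thus $\sigma\Theta^\eta$ is psh on $\HH$.

Since $\lambda=a_2/a_1$, Theorem \ref{thmA} and the remark after its proof give
$$DF(\O_1)=a_1,\qquad S(\O_1)=\begin{cases}a_1/(a_1-a_2)&\text{if }a_1>a_2,\\ \infty&\text{otherwise.}\end{cases}$$
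The same formulas hold for $\O_2$ with the indices exchanged.

By symmetry, it remains to show that $\overline\O_1$ has no Stein neighborhood basis if $\lambda>1$. We use the argument of \cite{DF2}. Choose $\theta_0<\pi/2$ with $\pi/2<\lambda\theta_0\le\pi$, and consider the annuli $\{z=-s,\ |\theta_2|\le\theta_0\}$ for $0\le s\le s_0$. The first one lies in $\mathcal A$. By Lemma \ref{C1}, all of them have their boundaries in $\overline\O_1$ if $s_0$ is small. By the continuity principle, every pseudoconvex neighborhood of $\overline\O_1$ contains the point $(-s_0,1)$, which is not in $\overline\O_1$.
\end{proof}

\end{document}
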